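\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{{\sf M}}
\newcommand{\W}{{\sf W}}
\newcommand{\dd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Cyl}{{\sf Cyl}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}

\begin{document}

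\title{\bfseries An Elementary Construction\\ of the Wasserstein Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sturm constructed a diffusion on the Wasserstein space over a closed Riemannian
manifold, reversible for the entropic measure, and proved that it is
non-degenerate for spheres and tori. We give a short proof of this theorem which
needs no Sobolev theory on metric measure spaces. It rests on three facts:
\begin{itemize}
\item every $1$-Lipschitz function on the Wasserstein space is a uniform limit
of cylinder functions whose Otto gradient has norm at most $1$;
\item the relaxed energy is the squared norm of a projected gradient;
\item the inequality behind non-degeneracy can be checked on cylinder functions
and is stable under $L^2$-limits.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{(a)}
Let $(\M,\dd)$ be a closed connected Riemannian manifold of dimension $n\ge1$,
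and let $\mm$ be its normalized volume. The set $\cP=\cP(\M)$ of probability
measures on $\M$ carries the Kantorovich--Wasserstein distance $\W_2$, which
makes it compact and induces the weak topology. For $\beta>0$, the
\emph{entropic measure} $\PP^\beta$ of \cite{RS09,St11} is the law of the
conjugate $\nu^\cc$ of a Dirichlet--Ferguson random measure $\nu$; see
Section~\ref{sec:conj}.

The set $\Cyl$ of \emph{cylinder functions} consists of all
\[
g(\mu)=F\Big(\int V_1\,d\mu,\dots,\int V_k\,d\mu\Big),
\qquad F\in\cC^1(\R^k),\quad V_i\in\cC^1(\M).
\]
It is an algebra, dense in $\cC(\cP)$ by the Stone--Weierstrass theorem. The
Otto gradient of $g$ is the vector field
\[
\nabla_\W g(\mu,x):=\sum_{i=1}^k
\partial_iF\Big(\int V_1\,d\mu,\dots,\int V_k\,d\mu\Big)\,\nabla V_i(x).
\]
This is the $x$-gradient of $\frac d{ds}\big|_{s=0+}g((1-s)\mu+s\delta_x)$, so
it depends only on $g$. For any field $v(\mu,x)\in T_x\M$ we write
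$\|v\|(\mu):=(\int|v(\mu,x)|^2d\mu(x))^{1/2}$. The object of study is the
functional on $L^2=L^2(\cP,\PP^\beta)$ given by
\begin{equation}\label{relax}
\cE_\W(f):=\inf\Big\{\liminf_{k\to\infty}\frac12\int\|\nabla_\W g_k\|^2\,d\PP^\beta:
\ g_k\in\Cyl,\ g_k\to f\text{ in }L^2\Big\}.
\end{equation}

\paragraph{(b)}
The main theorem of \cite{St24} has two parts, existence and non-degeneracy.
In the first part, $\lip f(\mu):=\lim_{r\to0}\Lip(f|_{\mathbb B_r(\mu)})$ is the
asymptotic Lipschitz constant, $\mathbb B_r(\mu)$ being a $\W_2$-ball.

\begin{theorem}[{\cite[Thm.~1.3]{St24}}]\label{thm:A}
For every $\M$ and every $\beta>0$:
\begin{enumerate}[\rm (i)]
\item $\cE_\W$, with domain $\cF:=\{\cE_\W<\infty\}$, is a regular and strongly
local Dirichlet form.
\item It has a carr\'e du champ $\Gamma_\W$. Every Lipschitz function $f$ on
$\cP$ belongs to $\cF$ and satisfies $\Gamma_\W(f)\le(\lip f)^2$ a.e. The
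intrinsic metric dominates $\W_2$.
\item $\cE_\W$ is properly associated with a $\PP^\beta$-reversible strong Markov
process $((\rho_t)_{t\ge0},(\mathbf P_\mu)_{\mu\in\cP})$ with continuous paths.
\end{enumerate}
\end{theorem}

For the second part, a \emph{Lipschitz family of isometries} with constant $L>0$
is a family $(\Phi_t)_{t\in[0,1]}$ of isometries of $\M$ such that
$\Phi_0=\mathrm{Id}$ and $\dd(\Phi_sx,\Phi_tx)\le L|t-s|$ for all $s,t,x$. Put
$\hat\Phi_t\mu:=(\Phi_t)_*\mu$. A function $f$ is \emph{antisymmetric} if
$f\circ\hat\Phi_1=-f$ for one such family.

\begin{theorem}[{\cite[Thm.~1.4]{St24}}]\label{thm:B}
Let $\M$ be the $n$-sphere or the $n$-torus, and let $\beta>0$. Then
$\cE_\W(f)>0$ in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $f\in L^2\setminus\{0\}$ is antisymmetric;
\item $f(\mu)=\int V\,d\mu$ with $V:\M\to\R$ Lipschitz and non-constant.
\end{enumerate}
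Consequently, $\mathbf P_\mu\{\exists t>0:\rho_t\ne\rho_0\}>0$ for all $\mu$ in
a set of positive $\PP^\beta$-measure.
\end{theorem}

These hypotheses spell out the word `non-vanishing' in \cite{St24}; a constant
$V$ has zero energy. For continuous $f$, being non-zero in $L^2$ just means
$f\not\equiv0$, by Proposition~\ref{prop:ent}.

\paragraph{(c)}
The proof in \cite{St24} passes through the Cheeger energy of
$(\cP,\W_2,\PP^\beta)$. It uses the theorem of Fornasier, Savar\'e and Sodini
\cite{FSS} that this energy equals $\cE_\W$, the calculus of quadratic Cheeger
energies \cite{AGS14a}, and the identification of relaxed gradients with weak
upper gradients along test plans \cite{AGS14}. We use none of these. Apart from
Hilbert space geometry and the fundamental theorem of calculus, their place is
taken by the following statement, which involves no measure on $\cP$.

\begin{theorem}\label{thm:approx}
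Every $1$-Lipschitz function on $(\cP,\W_2)$ is a uniform limit of functions in
\[
\Cyl_1:=\big\{g\in\Cyl:\ \|\nabla_\W g\|(\mu)\le1\text{ for all }\mu\in\cP\big\}.
\]
\end{theorem}

The proofs of Theorems \ref{thm:A}--\ref{thm:approx} fill
Sections \ref{sec:conj}--\ref{sec:move}. Beyond basic analysis they quote four
classical results, each stated where it is used: McCann's theorem (needed to
define $\PP^\beta$ at all), Kantorovich duality, the smoothing of Lipschitz
functions on $\M$, and Fukushima's existence theorem for diffusions. Nothing
proved in \cite{St24} or \cite{St11} is assumed.

Section~\ref{sec:compl} is not needed for the main theorem. It gives short
proofs of two further results of \cite{St24}: the singularity of typical $\mu$,
here on every closed manifold, and the large deviation principle.

\section{Conjugation and Entropic Measure}\label{sec:conj}

\subsection{Continuity from Compactness}

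Let $\cc:=\frac12\dd^2$. For $\varphi\in\cC(\M)$ put
$\varphi^\cc(y):=\max_x[-\cc(x,y)-\varphi(x)]$. This function is Lipschitz with
constant $\operatorname{diam}\M$, and
$\|\varphi^\cc-\psi^\cc\|_\infty\le\|\varphi-\psi\|_\infty$. One calls $\varphi$
\emph{$\cc$-convex} if $(\varphi^\cc)^\cc=\varphi$. We call $(x,y)$ a
\emph{contact pair} for $\varphi$ if
\[
\varphi(x)+\varphi^\cc(y)+\cc(x,y)=0.
\]
McCann's theorem \cite{McC} says the following.
\begin{itemize}
\item[(M1)] If a $\cc$-convex $\varphi$ is differentiable at $x$, as it is for
$\mm$-a.e.\ $x$, then $T_\varphi(x):=\exp_x\nabla\varphi(x)$ is the only $y$
for which $(x,y)$ is a contact pair.
\item[(M2)] Each $\mu\in\cP$ equals $\chi(\varphi):=(T_\varphi)_*\mm$ for a
$\cc$-convex $\varphi$, unique up to an additive constant.
\end{itemize}
The \emph{conjugate} of $\mu=\chi(\varphi)$ is $\mu^\cc:=\chi(\varphi^\cc)$.

\begin{lemma}\label{lem:conj}
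The map $\mu\mapsto\mu^\cc$ is an involutive homeomorphism of $\cP$. It commutes
with $\mu\mapsto\Phi_*\mu$ for every isometry $\Phi$ of $\M$.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of $\cc$-convex functions modulo constants, with the
topology of uniform convergence. It is compact by the Arzel\`a--Ascoli theorem,
and $\varphi\mapsto\varphi^\cc$ is a continuous involution of $\cK$.

Let $\varphi_k\to\varphi$ uniformly, and let $x$ be a point at which $\varphi$
and all $\varphi_k$ are differentiable. Every limit point $y$ of
$T_{\varphi_k}(x)$ gives a contact pair $(x,y)$ for $\varphi$, so
$y=T_\varphi(x)$ by (M1). Thus $T_{\varphi_k}\to T_\varphi$ a.e., and
$\chi(\varphi_k)\to\chi(\varphi)$. By (M2), $\chi:\cK\to\cP$ is a continuous
bijection between compact metric spaces, hence a homeomorphism. This proves the
first claim.

An isometry $\Phi$ preserves $\cc$, $\exp$ and $\mm$. Therefore
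$(\varphi\circ\Phi^{-1})^\cc=\varphi^\cc\circ\Phi^{-1}$ and
$\chi(\varphi\circ\Phi^{-1})=\Phi_*\chi(\varphi)$, which gives the second claim.
\end{proof}

\subsection{Support and Symmetry}

The \emph{Dirichlet--Ferguson measure} $\Q^\beta$ \cite{Fe} is characterized as
follows. For each Borel partition $M_1,\dots,M_N$ of $\M$ with all
$m_i:=\mm(M_i)>0$, the vector $(\nu(M_i))_i$ has a density proportional to
$\prod_i x_i^{\beta m_i-1}$ on the simplex. Such partitions exist with cells of
arbitrarily small diameter: take the Voronoi cells of a fine net.

\begin{definition}
$\PP^\beta$ is the image of $\Q^\beta$ under $\nu\mapsto\nu^\cc$.
\end{definition}

\begin{proposition}\label{prop:ent}
$\PP^\beta$ has full support, and it is invariant under $\mu\mapsto\Phi_*\mu$
for every isometry $\Phi$ of $\M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conj} it suffices to prove this for $\Q^\beta$. Invariance
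holds because $\mm(\Phi^{-1}M_i)=\mm(M_i)$. Given $\nu_0\in\cP$ and
$\epsilon>0$, take a partition with cells of diameter at most $\epsilon$. The
event $\sum_i|\nu(M_i)-\nu_0(M_i)|<\epsilon^2$ has positive probability. On this
event all mass except at most $\epsilon^2$ can be matched within cells, so
$\W_2^2(\nu,\nu_0)\le\epsilon^2+\epsilon^2(\operatorname{diam}\M)^2$.
\end{proof}

No other property of $\PP^\beta$ enters Theorems \ref{thm:A} and \ref{thm:B}.

\section{Approximation by Cylinder Functions}\label{sec:approx}

\subsection{Smooth Subsolutions}

The \emph{soft minimum} $-\eta\log\sum_{j=1}^k e^{-a_j/\eta}$ of
$a_1,\dots,a_k$ differs from $\min_ja_j$ by at most $\eta\log k$. Its partial
derivatives are positive and sum to $1$. Hence the differential of a soft minimum
of functions is, at each point, a convex combination of their differentials.

For $\varphi\in\cC(\M)$ and $t>0$ consider the Hopf--Lax function
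\[
Q_t\varphi(x):=\min_{y\in\M}\Big[\varphi(y)+\frac{\dd^2(x,y)}{2t}\Big].
\]
It is non-increasing in $t$ and bounded above by $\varphi(x)$.

\begin{lemma}\label{lem:HJ}
For each compact interval $J\subset(0,\infty)$ and each $\delta>0$ there is a
smooth function $u:J\times\M\to\R$ with
\[
|u_t-Q_t\varphi|\le\delta,\qquad \partial_tu_t+\tfrac12|\nabla u_t|^2\le0 .
\]
\end{lemma}

\begin{proof}
By uniform continuity, restricting $y$ to a fine enough finite set
$\{y_1,\dots,y_k\}$ changes $Q_t\varphi$ by at most $\delta/3$ on $J\times\M$.
Every $1$-Lipschitz function on $\M$ is a uniform limit of smooth functions with
gradient bounded by $1$ (mollification, see \cite{GW}). Choose smooth $r_j$ with
$|\nabla r_j|\le1$, so close to $\dd(\cdot,y_j)$ that
$u^j_t:=\varphi(y_j)+r_j^2/(2t)$ satisfies
$|\min_ju^j_t-Q_t\varphi|\le2\delta/3$ for $t\in J$. Then
\[
\partial_tu^j_t+\tfrac12|\nabla u^j_t|^2=\frac{r_j^2}{2t^2}\big(|\nabla r_j|^2-1\big)\le0 .
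\]
The left side is a convex function of $(\partial_tu^j_t,\nabla u^j_t)$. So the
inequality also holds for the soft minimum $u$ of the $u^j$, and we take
$\eta\log k\le\delta/3$.
\end{proof}

\subsection{Separating Two Measures}

The next proposition is the heart of the matter. A subsolution defines a family
of affine hyperplanes $\{\ell_t=0\}$ which sweeps through $\cP$ at speed at least
$1$. The function $g$ measures the time it takes to reach $\mu$.

\begin{proposition}\label{prop:two}
For all $\mu_0,\mu_1\in\cP$,
\[
\sup_{g\in\Cyl_1}\big[g(\mu_1)-g(\mu_0)\big]\ge\W_2(\mu_0,\mu_1).
\]
\end{proposition}

\begin{proof}
(i) We may assume $\tau:=\W_2(\mu_0,\mu_1)>0$. Kantorovich duality
\cite[Thm.~5.10]{Vi} for the cost $\dd^2/(2\tau)$ provides $\varphi\in\cC(\M)$
with
\[
\int Q_\tau\varphi\,d\mu_1-\int\varphi\,d\mu_0
=\frac{\W_2^2(\mu_0,\mu_1)}{2\tau}=\frac\tau2 .
\]
Normalize it by $\int\varphi\,d\mu_0=0$. Fix $0<\delta<\tau/8$, put
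$J:=[4\delta,\tau-4\delta]$, take $u$ from Lemma~\ref{lem:HJ}, and define
\[
\ell_t(\mu):=\int u_t\,d\mu-\frac t2\qquad(t\in J).
\]
Since $Q_\tau\varphi\le Q_t\varphi\le\varphi$, we have for all $t\in J$
\begin{equation}\label{ends}
\ell_t(\mu_0)\le\delta-\frac t2\le-\delta,\qquad
\ell_t(\mu_1)\ge\frac\tau2-\delta-\frac t2\ge\delta .
\end{equation}
Moreover, for every $\mu\in\cP$,
\begin{equation}\label{speed}
\|\nabla_\W\ell_t\|(\mu)\le\frac12+\frac12\int|\nabla u_t|^2d\mu
\le-\partial_t\ell_t(\mu).
\end{equation}

(ii) Let $\theta:\R\to[0,1]$ be smooth and non-decreasing, with $\theta=0$ on
$(-\infty,-\delta]$ and $\theta=1$ on $[\delta,\infty)$. Cut $J$ into $N$ equal
intervals with left endpoints $t_i$, and put
\[
g_N:=\frac{|J|}N\sum_{i=1}^N\theta\circ\ell_{t_i}\in\Cyl .
\]
By \eqref{ends}, $g_N(\mu_0)=0$ and $g_N(\mu_1)=\tau-8\delta$. By \eqref{speed}
and $\theta'\ge0$,
\[
\|\nabla_\W g_N\|(\mu)\le\frac{|J|}N\sum_{i=1}^N h(t_i,\mu),
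\qquad h(t,\mu):=-\partial_t\big[\theta(\ell_t(\mu))\big].
\]
The function $h$ is continuous on the compact set $J\times\cP$. So these Riemann
sums converge, uniformly in $\mu$, to
\[
\int_Jh(t,\mu)\,dt=\theta(\ell_{4\delta}(\mu))-\theta(\ell_{\tau-4\delta}(\mu))\le1 .
\]
Thus $g_N/(1+\delta)\in\Cyl_1$ for large $N$. Now let $\delta\to0$.
\end{proof}

\subsection{Uniform Approximation}

What remains is the lattice argument from the Stone--Weierstrass theorem.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The set $\Cyl_1$ is stable under soft minima, under adding constants, and under
multiplication by numbers in $[-1,1]$. Its uniform closure is therefore stable
under $\min$ and $\max$.

Let $f$ be $1$-Lipschitz and $\epsilon>0$. For all $\mu,\nu\in\cP$,
Proposition~\ref{prop:two} yields, after scaling and adding a constant, some
$g_{\mu\nu}\in\Cyl_1$ with
\[
g_{\mu\nu}(\nu)=f(\nu),\qquad g_{\mu\nu}(\mu)<f(\mu)+\epsilon .
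\]
For fixed $\nu$, finitely many of the open sets $\{g_{\mu\nu}<f+\epsilon\}$ cover
$\cP$. The minimum $g_\nu$ of the corresponding functions satisfies
$g_\nu<f+\epsilon$ everywhere and $g_\nu(\nu)=f(\nu)$. Next, finitely many of the
open sets $\{g_\nu>f-\epsilon\}$ cover $\cP$. The maximum of the corresponding
functions lies in the closure of $\Cyl_1$ and is uniformly within $\epsilon$ of
$f$.
\end{proof}

\section{Dirichlet Form and Diffusion Process}\label{sec:form}

\subsection{The Projected Gradient}

Let $\cH$ be the Hilbert space of Borel fields $v(\mu,x)\in T_x\M$ with
$\|v\|_\cH^2:=\int\|v\|^2d\PP^\beta<\infty$, modulo null fields. Functions of
$\mu$ act on fields by multiplication.

\begin{definition}
Let $G\subset L^2\times\cH$ be the closure of $\{(g,\nabla_\W g):g\in\Cyl\}$.
Let $\mathcal N:=\{v:(0,v)\in G\}$, and let $\Pi$ be the orthogonal projection of
$\cH$ onto $\mathcal N^\perp$. For $(f,v)\in G$ put
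\[
Df:=\Pi v .
\]
\end{definition}

Two choices of $v$ for the same $f$ differ by an element of $\mathcal N$, so $Df$
is well defined. The graph of $D$ is $G\cap(L^2\times\mathcal N^\perp)$. Hence
$D$ is a closed linear operator, and for each $f$ in its domain
\begin{equation}\label{core}
\text{there are }g_k\in\Cyl\text{ with }g_k\to f\text{ in }L^2\text{ and a.e., }
\quad\nabla_\W g_k\to Df\text{ in }\cH .
\end{equation}

\begin{lemma}\label{lem:D}
\begin{enumerate}[\rm (i)]
\item The domain of $D$ is $\cF$, and $\cE_\W(f)=\frac12\|Df\|_\cH^2$ on $\cF$.
\item If $(f,v)\in G$, then $\|Df\|\le\|v\|$ a.e.
\item If $f\in\cF$ and $\theta\in\cC^1(\R)$ has bounded derivative, then
$\theta(f)\in\cF$ and $D\theta(f)=\theta'(f)Df$.
\item If $f\in\cF$ and $a\in\R$, then $\|Df\|=0$ a.e.\ on $\{f=a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality `$\le$' on the domain of $D$ follows from \eqref{core}.
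Conversely, let $g_k\to f$ in $L^2$ with
$\liminf_k\|\nabla_\W g_k\|_\cH<\infty$. A subsequence of the gradients realizes
the $\liminf$ and converges weakly to some $v$. Closed subspaces are weakly
closed, so $(f,v)\in G$ and
$\|Df\|_\cH\le\|v\|_\cH\le\liminf_k\|\nabla_\W g_k\|_\cH$.

(ii) Let $h\in\Cyl$. If $(g_k,\nabla_\W g_k)\to(0,w)$, then
$(hg_k,\nabla_\W(hg_k))\to(0,hw)$ by the Leibniz rule. Thus
$h\mathcal N\subset\mathcal N$. This extends to all bounded Borel functions $h$,
as they are a.e.\ limits of uniformly bounded sequences in $\Cyl$. Multiplication
by $h$ is a symmetric operator, so it preserves $\mathcal N^\perp$ too and
commutes with $\Pi$. For every Borel set $A\subset\cP$ we conclude
\[
\int_A\|Df\|^2d\PP^\beta=\|\Pi(1_Av)\|_\cH^2\le\int_A\|v\|^2d\PP^\beta .
\]

(iii) For $g_k$ as in \eqref{core}, the pairs
$(\theta(g_k),\theta'(g_k)\nabla_\W g_k)\in G$ converge to
$(\theta(f),\theta'(f)Df)$. The second entry lies in $\mathcal N^\perp$ by the
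proof of (ii).

(iv) Take $\theta_k(s):=\frac1k\arctan(k(s-a))$. Then $\theta_k(f)\to0$ in $L^2$
and $\theta_k'(f)Df\to1_{\{f=a\}}Df$ in $\cH$. Since $D$ is closed, the last
limit is $0$.
\end{proof}

\subsection{Existence of the Diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) By Lemma~\ref{lem:D}(i), $\cE_\W$ is a closed quadratic form. By
Lemma~\ref{lem:D}(iii), $\cE_\W(\theta(f))\le\cE_\W(f)$ whenever $|\theta'|\le1$,
which gives the Markov property. The form is regular: $\PP^\beta$ has full
support, $\Cyl$ is dense in $\cC(\cP)$, and it is dense in $\cF$ because
$Dg_k=\Pi\nabla_\W g_k\to Df$ in \eqref{core}. If $f\in\cF$ is constant near the
support of $h\in\cF$, then by Lemma~\ref{lem:D}(iv) one of $\|Df\|$, $\|Dh\|$
vanishes at almost every point. Hence $\cE_\W(f,h)=0$, which is strong locality.

(ii) Put $\Gamma_\W(f):=\|Df\|^2\in L^1$. Polarizing $D(f^2)=2fDf$ gives the
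Leibniz rule for bounded $f,h\in\cF$, and with it
\[
2\cE_\W(f,fh)-\cE_\W(f^2,h)=\int h\,\Gamma_\W(f)\,d\PP^\beta .
\]
So $\Gamma_\W$ is the carr\'e du champ.

Let $f$ be $\Lambda$-Lipschitz. Theorem~\ref{thm:approx} gives $g_k\in\Cyl$ with
$g_k\to f$ uniformly and $\|\nabla_\W g_k\|\le\Lambda$. The set
$\{v\in\cH:\|v\|\le\Lambda\text{ a.e.}\}$ is bounded, closed and convex, so it
contains a weak limit point $v$ of the gradients. Then $(f,v)\in G$, and
Lemma~\ref{lem:D}(ii) shows
\begin{equation}\label{rade}
f\in\cF,\qquad\Gamma_\W(f)\le\Lip(f)^2\quad\text{a.e.}
\end{equation}
For a ball $B\subset\cP$, extend $f|_B$ to a function $f_B$ on $\cP$ with the
same Lipschitz constant, namely
$f_B:=\inf_{\nu\in B}[f(\nu)+\Lip(f|_B)\,\W_2(\cdot,\nu)]$. Lemma~\ref{lem:D}(iv)
for $f-f_B$ and \eqref{rade} for $f_B$ give $\Gamma_\W(f)\le\Lip(f|_B)^2$ a.e.\
on $B$. Letting $B$ run through a countable base of the topology yields
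$\Gamma_\W(f)\le(\lip f)^2$ a.e.

The intrinsic metric is
\[
\dd_\W(\mu,\nu):=\sup\big\{f(\mu)-f(\nu):\ f\in\cF\cap\cC(\cP),\
\Gamma_\W(f)\le1\text{ a.e.}\big\}.
\]
By \eqref{rade}, $f=\W_2(\cdot,\nu)$ is admissible, so $\dd_\W\ge\W_2$.

(iii) Every regular, strongly local Dirichlet form on a compact metric space is
properly associated with a symmetric Hunt process which has continuous paths and
infinite lifetime \cite[Thms.~4.2.3, 4.5.3, 7.2.1]{FOT}.
\end{proof}

\paragraph{Related Approaches}
\begin{enumerate}[\rm (i)]
\item The closest earlier work is \cite{FSS}. It proves \eqref{rade} for
arbitrary reference measures, through a density criterion for subalgebras of
metric Sobolev spaces, first over $\R^n$ and then by transfer to manifolds. For
reference measures with an integration-by-parts formula, see Dello Schiavo
\cite{DS}.

\item Proposition~\ref{prop:two} verifies for $\Cyl$ a form of Savar\'e's
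compatibility condition between a distance and an algebra \cite{Sa}. Cosso and
Martini \cite{CM} approximate Lipschitz functions on $\cP_2(\R^n)$ by
Lions-smooth functions with the same Lipschitz constant. Expressing $\W_2$
through Hamilton--Jacobi subsolutions is a classical idea; see \cite{Vi,AES}.

\item Projecting away $\mathcal N$ is a known device. It goes back to Simon's
regular part of a quadratic form \cite{Si} and to the tangential gradient of
Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}. Over $\cP_2(\R^n)$ it appears in
\cite[\S5]{FSS}.

\item In dimension one, von Renesse and Sturm \cite{RS09} prove closability, that
is, $\mathcal N=\{0\}$. We make no claim about this for $n\ge2$.
\end{enumerate}

\section{Moving along Isometries}\label{sec:move}

The following inequality, and the idea of using isometries, are due to Sturm
\cite[\S5]{St24}. Our only observation is that its left side is continuous on
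$L^2$. It therefore suffices to prove it for cylinder functions.

\begin{proposition}\label{prop:key}
Let $\M$ be any closed manifold and $(\Phi_t)$ a Lipschitz family of isometries
with constant $L$. Then for all $f\in L^2$,
\begin{equation}\label{key}
\|f\circ\hat\Phi_1-f\|_{L^2}^2\le2L^2\,\cE_\W(f).
\end{equation}
\end{proposition}

\begin{proof}
Let $g\in\Cyl$ and $\mu_t:=\hat\Phi_t\mu$. Each curve $t\mapsto\Phi_tx$ is
Lipschitz with speed at most $L$. By Fubini's theorem and the chain rule,
$t\mapsto g(\mu_t)$ is Lipschitz, and for a.e.\ $t$
\[
\Big|\frac d{dt}g(\mu_t)\Big|
=\Big|\int\big\langle\nabla_\W g(\mu_t,\Phi_tx),\partial_t\Phi_tx\big\rangle\,d\mu(x)\Big|
\le L\,\|\nabla_\W g\|(\mu_t).
\]
Hence $|g(\mu_1)-g(\mu)|^2\le L^2\int_0^1\|\nabla_\W g\|^2(\mu_t)\,dt$. Each
$\hat\Phi_t$ preserves $\PP^\beta$, so integration gives
\[
\|g\circ\hat\Phi_1-g\|_{L^2}^2\le L^2\int\|\nabla_\W g\|^2d\PP^\beta .
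\]
Composition with $\hat\Phi_1$ is an isometry of $L^2$. Thus we may pass to the
limit along any sequence in \eqref{relax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) For antisymmetric $f$, \eqref{key} reads
$\cE_\W(f)\ge2L^{-2}\|f\|_{L^2}^2$.

(ii) Pick $x_0,x_1$ with $V(x_0)\ne V(x_1)$. There is a Lipschitz family with
$\Phi_1x_0=x_1$ and $L=\dd(x_0,x_1)$: on the torus use translations, and on the
sphere rotations of a plane through $0$, $x_0$ and $x_1$. If
$\mu\in\mathbb B_\epsilon(\delta_{x_0})$, then
$\hat\Phi_1\mu\in\mathbb B_\epsilon(\delta_{x_1})$. So $f(\mu)$ and
$f(\hat\Phi_1\mu)$ are within $\epsilon\,\Lip V$ of $V(x_0)$ and $V(x_1)$,
respectively. Now \eqref{key} gives
\[
\cE_\W(f)\ge\frac{\big(|V(x_1)-V(x_0)|-2\epsilon\,\Lip V\big)_+^2}{2\,\dd^2(x_0,x_1)}
\ \PP^\beta\big(\mathbb B_\epsilon(\delta_{x_0})\big).
\]
For small $\epsilon$ this is positive, since $\PP^\beta$ has full support.

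Finally, suppose that for a.e.\ $\mu$ the path were $\mathbf P_\mu$-a.s.\
constant. Then the transition semigroup would be the identity on $L^2$, and its
Dirichlet form would vanish. This contradicts (ii).
\end{proof}

\begin{remark}\rm
The same argument shows non-degeneracy whenever $\M$ has a non-zero Killing
field: use its flow and a smooth $V$ with $V\circ\Phi_1\ne V$. It says nothing
about manifolds whose isometry group is finite.
\end{remark}

\section{Complements on the Entropic Measure}\label{sec:compl}

\subsection{Holes in the Support}

The next lemma gives the property called conjugation regularity in \cite{St24}.
There it is proved for the sphere and the torus and conjectured for all closed
manifolds.

\begin{lemma}\label{lem:holes}
Let $\mu=\chi(\varphi)$ have an atom at $z$. Then there is an open set $U$ with
$\mm(U)=\mu(\{z\})$, $T_\varphi=z$ on $U$, and $\mu^\cc(U)=0$.
\end{lemma}

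\begin{proof}
The cut locus of $z$ is a closed null set. On its complement, $p:=\exp_z^{-1}$ is
a diffeomorphism onto an open subset of $T_z\M$, the cost $\cc$ is smooth near
$(x,z)$, and $\nabla_z\cc(x,z)=-p(x)$. Let $C$ be the set of points outside the
cut locus at which $T_\varphi$ is defined and equals $z$. Then
$\mm(C)=\mu(\{z\})$. Put $\psi:=\varphi^\cc$. For $x\in C$, (M1) says that $z$ is
the unique minimizer of $\psi+\cc(x,\cdot)$. In particular,
\[
\psi(\exp_z\xi)-\psi(z)\ge\langle p(x),\xi\rangle+o(|\xi|)\qquad(\xi\to0).
\]

The boundary of a convex set is Lebesgue null. So for a.e.\ $x_0\in C$, the point
$p(x_0)$ is interior to the convex hull of $p(C)$. Then the hull of finitely many
$p(x_i)$, $x_i\in C$, already contains a ball of some radius $3r>0$ around
$p(x_0)$. For small $\xi$ and for $x$ near $x_0$ we obtain
\begin{align*}
\psi(\exp_z\xi)-\psi(z)&\ge\langle p(x_0),\xi\rangle+2r|\xi|,\\
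\cc(x,\exp_z\xi)-\cc(x,z)&\ge-\langle p(x_0),\xi\rangle-r|\xi|,
\end{align*}
the second inequality because $\cc$ is $\cC^1$ near $(x_0,z)$. Adding them, we
find an open $O\ni z$ on which $z$ is the unique minimizer of
$\psi+\cc(x,\cdot)$, for all $x$ near $x_0$. For $x=x_0$ the minimum over the
compact set $\M\setminus O$ exceeds the value at $z$, and this persists for
nearby $x$. Thus $x_0$ has an open neighborhood, disjoint from the cut locus,
whose points form contact pairs only with $z$.

Let $U$ be the union of these neighborhoods. It contains almost all of $C$. On
$U$ the function $\varphi=-\cc(\cdot,z)-\psi(z)$ is smooth, so $U\subset C$.
Finally, $(T_\psi(y),y)$ is a contact pair for $\varphi$, so $T_\psi(y)\in U$
forces $y=z$. Hence $\mu^\cc(U)\le\mm(\{z\})=0$.
\end{proof}

\begin{theorem}
On every closed manifold, $\PP^\beta$-a.e.\ $\mu$ has no atoms and its support is
an $\mm$-null set.
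\end{theorem}

\begin{proof}
We argue as in \cite{St24}. Almost surely $\nu=\mu^\cc$ is purely atomic
\cite{Fe}, and it has full support because each ball has positive mass a.s.
Applied to the atoms of $\nu$, Lemma~\ref{lem:holes} gives disjoint open
$\mu$-null sets of total volume $1$. Applied to an atom of $\mu$, it would give a
non-empty open $\nu$-null set.
\end{proof}

\subsection{Large Deviations}

We use the Donsker--Varadhan formula \cite[Lemma~1.4.3]{DE} for the relative
entropy,
\[
\Ent(\alpha\mid\gamma)=\sup_h\Big[\int h\,d\alpha-\log\int e^h\,d\gamma\Big],
\]
where $h$ ranges over bounded Borel functions or, equivalently, over continuous
ones. It shows that $\Ent$ is lower semicontinuous and does not increase when
both measures are pushed forward by the same map.

\begin{lemma}\label{lem:entropy}
$\Ent(\mu\mid\mm)=\Ent(\mm\mid\mu^\cc)$ for every $\mu\in\cP$.
\end{lemma}

\begin{proof}
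Let $\mu=\chi(\varphi)$, $T:=T_\varphi$ and $S:=T_{\varphi^\cc}$. By (M1), each
of $S\circ T$ and $T\circ S$ is the identity wherever it is defined. If
$\mu\ll\mm$, then $S\circ T$ is defined $\mm$-a.e., so $S_*\mu=\mm$. Together
with $S_*\mm=\mu^\cc$ this proves `$\ge$', which is trivial if $\mu\not\ll\mm$.

Conversely, for bounded Borel $h$ let $h_k:=h\circ T$ where $T$ is defined, and
$h_k:=-k$ elsewhere. Then $\int h_k\,d\mm=\int h\,d\mu$ and
$\int e^{h_k}d\mu^\cc=\int e^{h_k\circ S}d\mm\le\int e^hd\mm+e^{-k}$. Use $h_k$
in the formula for $\Ent(\mm\mid\mu^\cc)$, let $k\to\infty$, and take the
supremum over $h$.
\end{proof}

\begin{theorem}[{\cite[Thm.~1.1]{St24}}]
As $\beta\to\infty$, the measures $\PP^\beta$ satisfy the large deviation
principle with speed $\beta$ and rate function $\Ent(\cdot\mid\mm)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:conj} and \ref{lem:entropy} it suffices to prove the principle
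for $\Q^\beta$ with rate $I:=\Ent(\mm\mid\cdot)$; compare \cite{GO}. Take a
partition as in Section~\ref{sec:conj}, with cells of diameter at most
$\epsilon$, and put $\bar\nu:=\sum_i\nu(M_i)\,\mm|_{M_i}/m_i$. Then
\[
\W_2(\nu,\bar\nu)\le\epsilon,\qquad
I(\bar\nu)=\sum_im_i\log\frac{m_i}{\nu(M_i)}\le I(\nu).
\]
For $F\in\cC(\cP)$, Laplace's method for the density
$\prod_ix_i^{\beta m_i-1}$ and for its normalizing constant gives
\[
\lim_{\beta\to\infty}\frac1\beta\log\int e^{\beta F(\bar\nu)}\,d\Q^\beta(\nu)
=\max_\nu\big[F(\bar\nu)-I(\bar\nu)\big].
\]
Replacing $\bar\nu$ by $\nu$ changes each side by at most the modulus of
continuity of $F$ at $\epsilon$. Letting $\epsilon\to0$, we obtain the identity
with $\nu$ in place of $\bar\nu$. This is the Laplace principle, which implies
the large deviation principle with the same rate function
\cite[Thm.~1.2.3]{DE}.
\end{proof}

\end{document}
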